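# A minimum temperature for finite quantum refrigerators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a finite-level quantum machine coupled linearly, with arbitrary strength, to cold and warm reservoirs of free bosons. We show that every such machine, autonomous or periodically driven, has a minimum working temperature $T_*>0$. Below $T_*$ it extracts no heat from the cold reservoirs in the long run, and unless its cold and warm contacts commute, it heats them at a positive rate. The bound is uniform over a large class of aperiodic protocols. This class includes the qubit refrigerator for which master equations predict cooling to absolute zero in finite time. An exact treatment of this form of the third law was previously available for harmonic networks.

We derive the result from the absence of gaps in the emission spectrum of the machine, which we prove by combining causality with a uniqueness theorem for Fourier transforms. We make no weak coupling, Markov or rotating wave approximation, and we do not assume convergence to a steady state.

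## 1 Introduction

The first two laws of thermodynamics are well understood for small quantum systems in contact with infinite reservoirs. They follow from unitarity and from the positivity of relative entropy. Finer information, such as the strict positivity of heat currents or of entropy production, has been obtained by resonance theory and related methods, for autonomous systems [JP2, AS, MMS] and for periodically driven ones [AF]. These results require small coupling and a Fermi golden rule condition. For classical anharmonic chains there is a non-perturbative result [EPR].

The third law, in Nernst's form, says that absolute zero cannot be reached in finite time. One line of work bounds the temperature of a small target in terms of the resources spent [MO, WG]. Another, which concerns us here, asks whether a given machine can go on extracting heat from a reservoir as the temperature of that reservoir tends to zero [LAK]. Master equations do not settle this question. Kolář, Gelbwaser-Klimovsky, Alicki and Kurizki [KGAK] found that, in this approximation, a modulated qubit cools certain bosonic reservoirs to absolute zero in finite time. A similar difficulty arose for an electronic device [CRV], and it was argued in [AHM] that the coupling to the reservoirs has to be treated exactly.

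Freitas and Paz [FP] did so for periodically driven networks of harmonic oscillators; see also [FGMP]. They found a heating term which is invisible at second order in the coupling and which imposes a minimum temperature. They expect linearity to be inessential, but their derivation rests on the explicit solution of the linear equations of motion. Finite-level machines, such as those of [KGAK, LPS], have no such solution. At strong coupling they have been studied in particular models, by approximate and numerical methods [MASS, RCSS].

In this paper we prove that a minimum temperature exists for all finite-level machines, at every coupling strength. The obstruction to cooling is a leak of energy from the warm to the cold reservoirs. We show that no design removes this leak, even if the reservoirs have disjoint frequency bands, except by decoupling the two sides altogether. The main technical result is stated in Section 1.2, its thermodynamic consequences in Section 1.3, and the application to the model of [KGAK] in Section 1.4.

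### 1.1 Description of the system

The reservoirs are labelled by two finite sets, $\mathsf C$ (cold) and $\mathsf W$ (warm). The letters $c$, $w$, $r$ range over $\mathsf C$, $\mathsf W$, $\mathsf C\cup\mathsf W$, respectively. The cold reservoirs have a common temperature $T_c=T\in[0,1]$. The warm ones have fixed temperatures $T_w>0$, which need not be equal. We set $\hbar=k_B=1$. The formal Hamiltonian is

$$
H_{\mathcal S}(t)+\sum_r\int_0^\infty\omega\,a_r^*(\omega)a_r(\omega)\,d\omega+\sum_r G_r(t)\otimes\int_0^\infty\sqrt{J_r(\omega)}\,\big(a_r^*(\omega)+a_r(\omega)\big)d\omega .
$$

(A) *The machine.* Its Hilbert space is $\mathbb C^d$, and $H_{\mathcal S}(t)$, $G_r(t)$ are Hermitian elements of the matrix algebra $M_d$. Let $u_{\mathcal S}(t)$ be the propagator of $H_{\mathcal S}$; instantaneous pulses are allowed. In the interaction picture the machine enters only through

$$
Q_r(t)=u_{\mathcal S}(t)^*G_r(t)u_{\mathcal S}(t).
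$$

We call any family $Q=(Q_r)$ of Hermitian matrix functions on $\mathbb R$ a *protocol*. It has *size at most* $\Lambda$ if $\|Q_r(t)\|\le\Lambda$ and the variation of each $Q_r$ on each interval of length one is at most $\Lambda$. It is *periodic* if there are $\tau>0$ and a unitary $F$ such that

$$
Q_r(t+\tau)=F^*Q_r(t)F\quad\text{for all } r,t. \tag{1.1}
$$

This holds if $H_{\mathcal S}$ and the $G_r$ are $\tau$-periodic, and in particular if they are constant.

(B) *The reservoirs.* We assume the following about the spectral densities $J_r\ge0$.

- **H1** Each $J_r$ is continuous on $(0,\infty)$ and not identically zero, $\int_0^\infty(\omega^{-1}+\omega^2)J_r(\omega)\,d\omega<\infty$, and the function $K_r(t)=2\int_0^\infty J_r(\omega)\sin(\omega t)\,d\omega$ is integrable on $\mathbb R$.

For instance, $J(\omega)=\omega^\eta\chi(\omega)$ is allowed for any $\eta>0$ and any nonzero Schwartz function $\chi\geq 0$ on $[0,\infty)$, which may have compact support.

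We use the Araki–Woods representation [AW] in the form given in [JP1]. Let $\mathcal F$ be the bosonic Fock space over $\bigoplus_rL^2(\mathbb R,dk)$, with vacuum $\Omega$, number operator $N$ and annihilation operators $b_r(f)$. The free fields are

$$
\varphi_r(t)=b_r^*(g_{r,t})+b_r(g_{r,t}),\qquad g_{r,t}(k)=e^{ikt}g_r(k),\qquad g_r(k)=\sqrt{\frac{J_r(|k|)}{|1-e^{-k/T_r}|}} .
$$

At zero temperature $g_r=\sqrt{J_r}\,1_{k>0}$. The vector $\Omega$ represents the product of the thermal states, the norms $\|g_r\|$ are bounded uniformly in $T\le1$, and

$$
[\varphi_r(t),\varphi_{r'}(s)]=-i\delta_{rr'}K_r(t-s).
$$

(C) *The dynamics.* Let $U(t,s)$ be the propagator on $\mathbb C^d\otimes\mathcal F$ generated by $V(t)=\sum_rQ_r(t)\otimes\varphi_r(t)$. The coupling is switched on at time $0$, and we put

$$
U(t)=U(t,0),\qquad q_r(t)=U(t)^*Q_r(t)U(t).
$$

We write $\langle\,\cdot\,\rangle$ for the expectation in $\rho\otimes|\Omega\rangle\langle\Omega|$, where $\rho$ is any initial state of the machine. The energy gained by the cold reservoirs up to time $t$ is the integral of the usual flux,

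$$
E(t)=-\sum_c\int_0^t\big\langle U(u)^*\,\big(Q_c(u)\otimes\dot\varphi_c(u)\big)\,U(u)\big\rangle\,du. \tag{1.2}
$$

The machine works as a refrigerator if $E(t)$ decreases linearly in $t$.

### 1.2 Absence of gaps in the emission spectrum

The emission spectrum of the cold contact $c$ is

$$
S_c(\omega,t)=\big\langle\hat q_c(\omega,t)^*\hat q_c(\omega,t)\big\rangle,\qquad \hat q_c(\omega,t)=\int_0^te^{i\omega u}q_c(u)\,du .
$$

We call a protocol of finite size *connected* if it has continuity points $s\le t$ with the following two properties.

1. $[Q_w(s),Q_c(t)]\ne0$ for some $w$ and $c$.
2. The products $Q_{r_1}(v_1)\cdots Q_{r_l}(v_l)$, taken over $l\ge0$ and over continuity points $s>v_1>\dots>v_l$, span $M_d$.

Only finitely many times are needed to verify these conditions, and both conditions are open. The times can therefore be chosen in any prescribed dense set of continuity points.

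- **H2** $\mathcal Q$ is a set of protocols of size at most $\Lambda$. It is invariant under time translations, and every pointwise limit of a sequence in $\mathcal Q$ is connected.

**Theorem 1.1 (No gaps in the emission spectrum).** *Assume H1 and H2, and let $I_c\subset\mathbb R$, $c\in\mathsf C$, be nonempty open intervals. There are $j>0$ and $t_0$ such that*

$$
\sum_c\int_{I_c}S_c(\omega,t)\,d\omega\ \ge\ j\,t
$$

*for all $t\ge t_0$, all $Q\in\mathcal Q$, all $T\in[0,1]$ and all $\rho$.*

The proof goes as follows. The response of the machine to a reservoir is causal, so its Fourier transform cannot vanish on an interval without vanishing identically. As a result, a gap in the spectrum of $q_c$ grows each time we take a commutator with a warm contact. Since $d<\infty$, the first commutator can be approximated by combinations of high ones, and so it annihilates the state. A separating property, in the spirit of the Reeh–Schlieder theorem [RS], turns this into an operator identity. That identity is incompatible with connectedness.

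### 1.3 The minimum temperature

**Theorem 1.2 (Uniform minimum temperature).** *Assume H1 and H2. There are $T_*>0$, $j_*>0$ and $t_0$ such that*

$$
E(t)\ge j_*t
$$

*for all $t\ge t_0$, all $Q\in\mathcal Q$, all $T\in[0,T_*]$ and all $\rho$.*

For periodic machines no connectedness assumption is needed.

**Theorem 1.3 (Third law for periodic and autonomous machines).** *Assume H1, and let $Q$ be a periodic protocol of finite size. There are constants $T_*,j_*,C>0$ and an orthogonal projection $P$ on $\mathbb C^d$, conserved by the dynamics, such that*

$$
E(t)\ge j_*\,\mathrm{Tr}(\rho P)\,t-C
$$

*for all $t\ge0$, all $T\in[0,T_*]$ and all $\rho$. On the range of $1-P$ we have $[Q_w(s),Q_c(t)]=0$ for all $w$, $c$ and almost all $s,t$. In particular,*

$$
\liminf_{t\to\infty}E(t)/t\ge0\qquad\text{whenever } T\le T_* .
$$

**Remarks.** 1. In [LAK, KGAK, FP] the cooling of a large body with heat capacity $C_V(T)$ is described by the equation $C_V(T)\dot T=\mathcal J(T)$. Here $\mathcal J(T)$ is the mean heat current into an infinite reservoir at temperature $T$, for a protocol which may be adapted to $T$. Theorem 1.2 gives $\mathcal J(T)\ge j_*$ for $T\le T_*$, whichever protocol in $\mathcal Q$ is used. Within this description, a body that starts above $T_*$ never gets below it.

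2. The supports of the $J_r$ may be pairwise disjoint, and no Bohr frequency of the machine has to lie in any of them.

3. The proof uses compactness and gives no value for $T_*$. This temperature depends on the $J_r$, on the protocols and on the $T_w$. We keep the warm temperatures fixed. The regime in which they also tend to zero, studied in [FP] for harmonic networks, is not covered.

### 1.4 An explicit example

The refrigerator of [KGAK] is a qubit coupled to one cold and one warm reservoir, with

$$
G_c=G_w=\sigma_x,\qquad H_{\mathcal S}=\tfrac12\omega_0\sigma_z,\qquad\omega_0>0 .
$$

It is driven by instantaneous phase flips $\sigma_z$. As $T\to0$, the rate of the flips is adapted to $T$ and stays bounded.

**Proposition 1.4.** *Assume H1. The conclusion of Theorem 1.2 holds in each of the following cases, with constants independent of the driving.*

*(a) The qubit above, driven by any sequence of phase flips with at most $m$ flips in each unit time interval.*

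*(b) Any machine with constant couplings $G_r$ which generate the algebra $M_d$ and satisfy $[G_w,G_c]\ne0$ for some $w,c$, driven by any measurable Hamiltonian with $\|H_{\mathcal S}(t)\|\le m$.*

Thus, for spectral densities satisfying H1, the finite-time approach to absolute zero found in [KGAK] does not survive in the exact dynamics at any fixed nonzero coupling. This holds for every low-frequency exponent $\eta>0$.

## 2 Proof of Theorem 1.1

### 2.1 Propagator and fields

We have $\|\varphi_r(t)\xi\|\le2\|g_r\|\,\|(N+1)^{1/2}\xi\|$. Hence the Dyson series of $U(t,s)$ converges on $\bigcap_{a>0}\mathrm{Dom}(e^{aN})$ and defines a unitary propagator which leaves this domain invariant. All operator identities below hold on this domain.

In this section the coupling may start at any time $t_{\rm in}$. We set $Q=0$ before that time and write $U(t)=U(t,t_{\rm in})$. The initial vector is $\Psi=\psi\otimes\Omega$ with $\|\psi\|=1$. For $Y\in M_d$ we put

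$$
\pi_t(Y)=U(t)^*YU(t),\qquad\Phi_r(t)=U(t)^*\varphi_r(t)U(t),\qquad\mathsf V(t)=\sum_rq_r(t)\Phi_r(t).
$$

If $B$ is linear in the creation and annihilation operators, then $[B,\varphi_r(u)]$ is a number. Duhamel's formula gives

$$
[B,U(t,s)]=-i\sum_r\int_s^t[B,\varphi_r(u)]\;U(t,u)Q_r(u)U(u,s)\,du, \tag{2.1}
$$

$$
U(t)^*BU(t)=B-i\sum_r\int_{-\infty}^t[B,\varphi_r(u)]\;q_r(u)\,du, \tag{2.2}
$$

$$
\pi_t(Y)-\pi_s(Y)=i\int_s^t[\mathsf V(u),\pi_u(Y)]\,du. \tag{2.3}
$$

**Lemma 2.1.** *Let $W$ be a product, in any order, of matrices $Y_1,\dots,Y_m$, of $k$ free fields $\varphi_r(v)$, and of propagators $U(t,s)$. Suppose that almost every time lies in at most $p$ of the time intervals of these propagators. Then*

$$
\|W\Psi\|\le C_p^k\sqrt{k!}\,\prod_i\|Y_i\|,\qquad C_p=p\Lambda\max_r\|K_r\|_1+2\max_r\|g_r\| .
$$

**Proof.** Move the fields to the right, starting with the rightmost one. By (2.1), a commutator with a propagator removes the field and inserts a matrix $Q_r(u)$ into that propagator, with weight $|K_r(v-u)|\,du$. This does not change $p$. The commutators of one field with all the propagators therefore contribute a factor at most $p\Lambda\|K_r\|_1$. If $l$ fields reach $\Psi$, they produce a vector of norm at most $(2\max_r\|g_r\|)^l\sqrt{l!}$. Now sum over the set of fields which reach $\Psi$. ∎

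The bound is uniform in all times, in $t_{\rm in}$ and in $T\le1$. Together with (2.3) it gives

$$
\|B\,(q_r(t)-q_r(t'))\,B'\Psi\|\le C\big(\|Q_r(t)-Q_r(t')\|+|t-t'|\big) \tag{2.4}
$$

for all products $B,B'$ of a bounded number of factors $q_{r'}(u)$.

By a *polynomial* we mean a formal noncommutative polynomial $X$ in finitely many $q_r(t)$. The arguments $t$ are called its *times*. We define derivations $D^r_u$ on polynomials by

$$
D_u^r\,q_{r'}(t)=i\,1_{u<t}\,[q_r(u),q_{r'}(t)].
$$

Thus $D_u^rX=0$ if $u$ is later than all times of $X$, and $D_u^rX=i[q_r(u),X]$ if $u$ is earlier than all of them. The left side of (2.2) commutes with $q_{r'}(t)$. By the Leibniz rule we obtain

$$
[B,X]=\sum_r\int_{\mathbb R}[B,\varphi_r(u)]\;D_u^rX\,du. \tag{2.5}
$$

### 2.2 A sequence without emission

For open $\mathcal O\subset\mathbb R$, let $\mathcal T(\mathcal O)$ be the space of functions

$$
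h(u)=\int\hat h(k)e^{iku}\,dk,\qquad\hat h\in C_c^\infty(\mathcal O).
$$

Suppose that Theorem 1.1 is false. Since $S_c$ is affine in $\rho$, there are protocols $Q^n\in\mathcal Q$, temperatures $T^n\le1$, pure initial states and times $t_n\to\infty$ for which

$$
\sum_c\int_{I_c}S_c(\omega,t_n)\,d\omega=o(t_n).
$$

We usually suppress the index $n$. An arrow $\to0$ means convergence in norm as $n\to\infty$.

For $h\in\mathcal T(I_c)$, Plancherel's theorem gives

$$
\int_{\mathbb R}\Big\|\int_0^{t_n}h(u-s)q_c(u)\Psi\,du\Big\|^2ds=2\pi\int|\hat h(\omega)|^2S_c(\omega,t_n)\,d\omega=o(t_n).
$$

Let $(h_{c,i})_{i\ge1}$ be dense in $\mathcal T(I_c)$ for the $L^1$ norm. The mean over $s\in[t_n/3,2t_n/3]$ of

$$
\sum_{c,i}2^{-i}\min\Big\{1,\Big\|\int_0^{t_n}h_{c,i}(u-s)q_c(u)\Psi\,du\Big\|^2\Big\}
$$

tends to zero. So we can choose $s_n$ in this interval at which the sum tends to zero.

We move the origin of time to $s_n$. This is allowed because $\mathcal Q$ and the state of the free fields are translation invariant. Now $t_{\rm in}=-s_n\to-\infty$, and also $t_n-s_n\to\infty$. Since $q_c$ is bounded, density gives

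$$
\int_{\mathbb R}h(u)q_c(u)\Psi\,du\to0\qquad\text{for all $c$ and all }h\in\mathcal T(I_c). \tag{2.6}
$$

By Helly's selection theorem we may assume that the $Q^n$ converge pointwise to a protocol $Q^\infty$, and that their variation functions converge pointwise to a monotone function. Let $\Theta$ be the set of continuity points of this monotone function. Its complement is countable, $Q^\infty$ is continuous on $\Theta$, and

$$
\lim_{\delta\downarrow0}\limsup_n\sup_{|t'-t|<\delta}\|Q^n_r(t')-Q_r^n(t)\|=0\qquad(t\in\Theta). \tag{2.7}
$$

By H2, $Q^\infty$ is connected. We will contradict this.

For each $r$, fix $0<\alpha_r<\beta_r$ with $J_r>0$ on $[\alpha_r,\beta_r]$. Put

$$
\Sigma_c=(\alpha_c,\beta_c),\qquad\Sigma_w=(\alpha_w,\beta_w)\cup(-\beta_w,-\alpha_w).
$$

Then $g_r$ is bounded below on $\Sigma_r$, uniformly in $n$. This is the only place where we use $T_w>0$.

**Lemma 2.2.** *Let $Z$ be a polynomial, or an integral of its time translates against an $L^1$ function. If $Z\Psi\to0$, then*

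$$
\int h(u)D_u^rZ\,\Psi\,du\to0\qquad\text{for all $r$ and all }h\in\mathcal T(\Sigma_r).
$$

**Proof.** Let $f=\overline{\hat h}/g_r$ and $b=b_r(f)$. Then $\|f\|$ is bounded uniformly in $n$, and $[b,\varphi_r(u)]=h(u)$. By (2.5), the vector in question is $\xi=[b,Z]\Psi=bZ\Psi$. Again by (2.5), both $\xi$ and $b\xi=[b,[b,Z]]\Psi$ are bounded uniformly in $n$. Hence so is $\|b^*\xi\|^2=\|b\xi\|^2+\|f\|^2\|\xi\|^2$. Therefore

$$
\|\xi\|^2=\langle Z\Psi,b^*\xi\rangle\to0.\qquad∎
$$

### 2.3 Growth of the gap

For a polynomial $X$, let $X(t)$ be obtained by translating all its times by $t$. We call an open set $\mathcal O$ a *gap* of this family if

$$
\int h(t)X(t)\Psi\,dt\to0\qquad\text{for all }h\in\mathcal T(\mathcal O).
$$

By a partition of unity, a union of gaps is a gap. By (2.6), $I_c$ is a gap of $q_c(t)$.

**Lemma 2.3.** *Let $v\ge0$, and suppose that the times of $X(t)$ lie in $[t-v,t]$. If $\mathcal O$ is a gap of $X(t)$, then $\mathcal O+\Sigma_w$ is a gap of $[q_w(t-v),X(t)]$.*

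**Proof.** By Lemma 2.2,

$$
\iint H(t,u)\,D_u^wX(t)\Psi\,dt\,du\to0 \tag{2.8}
$$

when $H(t,u)=h_1(t)h_2(u)$ with $h_1\in\mathcal T(\mathcal O)$ and $h_2\in\mathcal T(\Sigma_w)$. The operators $D_u^wX(t)$ are uniformly bounded, and finite sums of products are dense in $C_c^\infty(\mathcal O\times\Sigma_w)$. So (2.8) holds whenever $\hat H\in C_c^\infty(\mathcal O\times\Sigma_w)$.

Let $\omega\in\mathcal O$ and $\nu\in\Sigma_w$. Choose $\delta>0$ with $(\omega-2\delta,\omega+2\delta)\subset\mathcal O$ and $(\nu-\delta,\nu+\delta)\subset\Sigma_w$. Fix $h\in\mathcal T((\omega+\nu-\delta,\omega+\nu+\delta))$ and put

$$
G(v')=\int h(t)\,D^w_{t-v'}X(t)\Psi\,dt .
$$

For $m\in\mathcal T((-\nu-\delta,-\nu+\delta))$, the function $H(t,u)=h(t)m(t-u)$ is admissible in (2.8). Hence $\int mG\to0$. The function $G$ is uniformly bounded and vanishes for $v'\le0$. By Lemma A.1, $\int mG\to0$ for every $m\in L^1(\mathbb R)$.

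For $v<v'<v+1$ we have $D^w_{t-v'}X(t)=i[q_w(t-v'),X(t)]$. By (2.4) and the bound on the variation of $Q$,

$$
\Big\|G(v')-i\int h(t)\,[q_w(t-v),X(t)]\Psi\,dt\Big\|\le C(v'-v),
$$

uniformly in $n$. Take $m=\varepsilon^{-1}1_{(v,v+\varepsilon)}$, let $n\to\infty$, and then let $\varepsilon\downarrow0$. This shows that a neighbourhood of $\omega+\nu$ is a gap. ∎

We call a polynomial $X$ *null* if all its times lie in $\Theta$ and $X\Psi\to0$.

**Proposition 2.4.** *For all $w,c$ and all $s\le t$ in $\Theta$, the polynomial $[q_w(s),q_c(t)]$ is null.*

**Proof.** Put $v=t-s$ and

$$
X_k(t')=\mathrm{ad}^k_{q_w(t'-v)}\,q_c(t'),\qquad\text{where }\mathrm{ad}_qX=[q,X].
$$

By Lemma 2.3, $X_k$ has the gap $I_c+\Sigma_w+\dots+\Sigma_w$, with $k$ summands $\Sigma_w$. The sum of these $k$ sets is a union of intervals of length $k(\beta_w-\alpha_w)$ whose centres are spaced by $\alpha_w+\beta_w$. For large $k$ it therefore equals $(-k\beta_w,k\beta_w)$. So for each $L$ there is $k_0$ such that $(-L,L)$ is a gap of every $X_k$ with $k\ge k_0$.

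The operator $q=q_w(t'-v)$ is self-adjoint and has at most $d$ distinct eigenvalues $\lambda_i\in[-\Lambda,\Lambda]$. If $P_i$ are its spectral projections and $f$ is a polynomial in one variable, then

$$
f(\mathrm{ad}_q)X=\sum_{i,j}f(\lambda_i-\lambda_j)P_iXP_j .
$$

Hence $\|f(\mathrm{ad}_q)X\|\le d^2\|X\|\sup_{|x|\le2\Lambda}|f(x)|$. By the Stone–Weierstrass theorem, the function $x$ is a uniform limit on $[-2\Lambda,2\Lambda]$ of polynomials divisible by $x^{k_0}$. Thus $X_1(t')$ is a norm limit, uniformly in $t'$ and $n$, of linear combinations of the $X_k(t')$ with $k\ge k_0$. It follows that $(-L,L)$ is a gap of $X_1$.

Since $L$ is arbitrary and $\mathcal T(\mathbb R)$ is dense in $L^1$, we have $\int h(t')X_1(t')\Psi\,dt'\to0$ for all $h\in L^1$. Let $h$ concentrate at $t$. By (2.4) and (2.7), applied at $s$ and $t$, we get $X_1(t)\Psi\to0$. ∎

### 2.4 A separating property

Multiplication on the left preserves convergence to zero. Indeed,

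$$
\|B\xi\|^2\le\|\xi\|\,\|B^*B\xi\|, \tag{2.9}
$$

and in our applications the last factor is bounded by Lemma 2.1. We now treat multiplication on the right.

**Lemma 2.5.** *Let $X$ be null.*

*(a) If $u\in\Theta$ is not a time of $X$, then $D_u^rX$ is null.*

*(b) If $u_1>\dots>u_l$ lie in $\Theta$ and are earlier than all times of $X$, and if $v_1,\dots,v_m\in\mathbb R$, then*

$$
X\,q_{r_1}(u_1)\cdots q_{r_l}(u_l)\,\varphi_{r_1'}(v_1)\cdots\varphi_{r_m'}(v_m)\Psi\to0 .
$$

**Proof.** (a) The function $u\mapsto D_u^rX\Psi$ is uniformly bounded and vanishes for large $u$. By Lemmas 2.2 and A.1, its integral against any $L^1$ function tends to zero. Let that function concentrate at $u$, and use (2.4) and (2.7).

(b) We have $Xq_r(u_1)=q_r(u_1)X+iD^r_{u_1}X$, which is null by (a). By iteration we may assume $l=0$. Next, (2.5) gives

$$
X\varphi_r(v)=\varphi_r(v)X+i\int K_r(v-u)D_u^rX\,du .
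$$

We conclude by induction on $m$, for all null $X$ simultaneously. The first term is handled by (2.9). The second is handled by (a), Lemma 2.1 and dominated convergence. ∎

Now fix $s\le t$ in $\Theta$ as in the definition of connectedness of $Q^\infty$. Fix also $a<s$ such that the ordered products in that definition, with times in $\Theta\cap(a,s)$, already span $M_d$.

Let $\mathfrak A$ be the $*$-algebra of sequences of operators generated by all $\pi_u(Y)$, $q_r(u)$ and $\Phi_r(u)$, with $u$ and $Y$ independent of $n$. Let

$$
\mathfrak I=\{A\in\mathfrak A:\ BAB'\Psi\to0\text{ for all }B,B'\in\mathfrak A\}.
$$

This is a two-sided ideal.

**Proposition 2.6.** *Every null polynomial $X$ whose times are all $\ge s$ belongs to $\mathfrak I$.*

**Proof.** Put $\tilde X=U(s)XU(s)^*$. This operator is bounded uniformly in $n$.

*Step 1.* A *descending word* is a product

$$
W=A_0\,U(s,u_1)\,A_1\,U(u_1,u_2)\,A_2\cdots A_l\,U(u_l),\qquad s>u_1>\dots>u_l .
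$$

Here each $A_i$ is a possibly empty product of free fields. For $i\ge1$ it may also be multiplied by one matrix $Q_r(u_i)$, provided $u_i\in\Theta$.

Move all fields to the right by (2.1). Then $W$ becomes a finite sum of integrals, against products of the kernels $K_r$, of operators

$$
U(s)\,q_{r_1}(u_1')\cdots q_{r_{l'}}(u'_{l'})\,\varphi_{r'_1}(v_1)\cdots\varphi_{r'_m}(v_m).
$$

For almost all values of the integration variables, the $u_i'$ lie in $\Theta$ and satisfy $s>u_1'>\dots>u'_{l'}$. By Lemma 2.5(b) and dominated convergence, $\tilde XW\Psi\to0$.

*Step 2.* We now switch off the interaction on $[a,s]$. For $v'<v$, iteration of the identity $1=U(v,v')+i\int_{v'}^vU(v,u)V(u)\,du$ gives

$$
1=\sum_{k\ge0}i^k\int_{v>u_1>\dots>u_k>v'}U(v,u_1)V(u_1)U(u_1,u_2)\cdots V(u_k)U(u_k,v')\,du. \tag{2.10}
$$

Let $A$ be a product of $m$ free fields, and let $s>v_1>\dots>v_l>a$ with $v_i\in\Theta$. Consider the vector

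$$
A\,Q_{r_1}(v_1)\cdots Q_{r_l}(v_l)\,U(a)\Psi .
$$

Between its consecutive factors insert (2.10), for the intervals $[v_1,s],[v_2,v_1],\dots,[a,v_l]$ in turn. The result is a series of integrals of descending words applied to $\Psi$. By Lemma 2.1, the terms with $k$ factors $V$ have total norm at most

$$
C^{k+1}\sqrt{(k+m)!}\,/\,k!,
$$

with $C$ independent of $n$ and $k$. The remainders obey bounds of the same form. By Step 1, $\tilde X$ applied to this vector tends to zero.

Since $Q^n\to Q^\infty$, our choice of $a$ now yields

$$
\tilde X\,A\,Y\,U(a)\Psi\to0\qquad\text{for all $Y\in M_d$ and all products $A$ of free fields.} \tag{2.11}
$$

*Step 3.* Let $B'$ be a product of generators of $\mathfrak A$. Then $U(s)B'U(a)^*$ is a product of uniformly bounded matrices, free fields, and propagators over fixed bounded intervals. Expand these propagators in their Dyson series, and expand the resulting matrices in a fixed basis of $M_d$. By Lemma 2.1 the series converges on $U(a)\Psi$, uniformly in $n$. So (2.11) and dominated convergence give

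$$
XB'\Psi=U(s)^*\tilde X\,\big(U(s)B'U(a)^*\big)\,U(a)\Psi\to0 .
$$

Finally, (2.9) gives $BXB'\Psi\to0$ for all $B\in\mathfrak A$. ∎

### 2.5 Removing the reservoirs

Let $s\le s'\le t'$ with $s',t'\in\Theta$. By Propositions 2.4 and 2.6,

$$
[q_w(s'),q_c(t')]\in\mathfrak I .
$$

By (2.2) we have

$$
\Phi_c(t')=U(s')^*\varphi_c(t')U(s')-\int_{s'}^{t'}K_c(t'-u)q_c(u)\,du,
$$

$$
\Phi_w(s')=U(t')^*\varphi_w(s')U(t')+\int_{s'}^{t'}K_w(s'-u)q_w(u)\,du .
$$

In the first line, the first term on the right commutes with $q_w(s')$. Dominated convergence therefore gives $[q_w(s'),\Phi_c(t')]\in\mathfrak I$. In the second line, the first term on the right commutes with $q_c(t')$ and $\Phi_c(t')$. So the commutators of $\Phi_w(s')$ with these two operators lie in $\mathfrak I$ as well. We have shown:

$(*)$ *For $s\le s'\le t'$ in $\Theta$, the warm operators $q_w(s'),\Phi_w(s')$ commute modulo $\mathfrak I$ with the cold operators $q_c(t'),\Phi_c(t')$.*

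Let $w$ and $c$ satisfy $[Q^\infty_w(s),Q_c^\infty(t)]\ne0$. Iterating (2.3) with $Y=Q_c(t)$, we obtain

$$
\pi_s(Q_c(t))=\sum_{k\ge0}(-i)^k\int_{s<u_1<\dots<u_k<t}\big[\mathsf V(u_1),\big[\dots,[\mathsf V(u_k),q_c(t)]\dots\big]\big]\,du. \tag{2.12}
$$

We take the commutator of this series with $q_w(s)$ and apply it to $\pi_s(Y')\Psi$, where $Y'\in M_d$.

The $k$-th nested commutator is a sum of $2^k$ products. In each of them the times first increase and then decrease, so Lemma 2.1 applies with $p=6$. The $k$-th term of the series and the $k$-th remainder are thus bounded by $C^{k+1}/\sqrt{k!}$, uniformly in $n$.

Fix $u_1<\dots<u_k$ in $\Theta\cap(s,t)$, and evaluate the nested commutator from the inside. At each step $(*)$ shows that the warm part of $\mathsf V(u_i)$ contributes an element of $\mathfrak I$. Hence, modulo $\mathfrak I$, the nested commutator is a polynomial in cold operators at times $\ge s$. By $(*)$ again, its commutator with $q_w(s)$ lies in $\mathfrak I$. Dominated convergence gives

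$$
\pi_s(ZY')\Psi\to0\quad\text{for all }Y'\in M_d,\qquad\text{where }Z=[Q_w^n(s),Q^n_c(t)] .
$$

Let $Y'$ run through the matrix units $e_{ij}$. Whatever the reduced state of the machine at time $s$ may be,

$$
\sum_{i,j}\|\pi_s(Ze_{ij})\Psi\|^2=\mathrm{Tr}\,Z^*Z .
$$

Therefore $Z\to0$, that is, $[Q_w^\infty(s),Q_c^\infty(t)]=0$. This contradiction proves Theorem 1.1. ∎

## 3 Energy fluxes and the minimum temperature

The coupling starts again at time $0$. Since $E(t)$ is affine in $\rho$, it suffices to consider initial vectors $\Psi=\psi\otimes\Omega$.

**Lemma 3.1.** *For every protocol of size at most $\Lambda$,*

$$
E(t)\ge\sum_c\int_0^\infty\omega J_c(\omega)S_c(\omega,t)\,d\omega-2\Lambda t\sqrt T\,\sum_c\Big(\int_0^\infty\omega J_c(\omega)\,d\omega\Big)^{1/2}. \tag{3.1}
$$

**Proof.** Write $\varphi_c(u)=A_c(u)+A_c(u)^*$, where

$$
A_c(u)=b_c(1_{k>0}\,g_{c,u})+b_c^*(1_{k<0}\,g_{c,u})
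$$

is the physical annihilation part of the field. A direct computation gives

$$
[A_c(u),\varphi_c(v)]=\int_0^\infty J_c(\omega)e^{-i\omega(u-v)}d\omega,\qquad\|\dot A_c(u)\Psi\|^2=\int_0^\infty\frac{\omega^2J_c(\omega)}{e^{\omega/T}-1}\,d\omega\le T\int_0^\infty\omega J_c(\omega)\,d\omega .
$$

By (2.2),

$$
U(u)^*\dot A_c(u)U(u)=\dot A_c(u)-\int_0^udv\int_0^\infty d\omega\;\omega J_c(\omega)e^{-i\omega(u-v)}q_c(v).
$$

The definition (1.2) reads

$$
E(t)=-2\,\mathrm{Re}\sum_c\int_0^t\big\langle q_c(u)\Psi,\,U(u)^*\dot A_c(u)U(u)\Psi\big\rangle\,du .
$$

The double integral yields exactly the first term of (3.1). The Cauchy–Schwarz inequality bounds the contribution of $\dot A_c(u)$. ∎

**Proof of Theorem 1.2.** Apply Theorem 1.1 with $I_c=(\alpha_c,\beta_c)$, and let $\mu=\min_c\inf_{I_c}\omega J_c(\omega)>0$. For $t\ge t_0$, the first term of (3.1) is at least $\mu jt$. Choose $T_*\in(0,1]$ so small that the second term has modulus at most $\mu jt/2$ for $T\le T_*$. Then the claim holds with $j_*=\mu j/2$. ∎

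The case of commuting contacts is covered by Landauer's inequality, whose standard proof (see [RW]) we recall in our setting.

**Lemma 3.2.** *If $[Q_w(s),Q_c(t)]=0$ for all $w,c$ and almost all $s,t$, then $E(t)\ge-T\log d$.*

**Proof.** The cold and warm parts of $V$ commute at almost all pairs of times. So $U(t)$ is the product of their propagators, and the warm factor drops out of (1.2). We may thus remove the warm reservoirs. For $T=0$ the claim follows from (3.1).

Let $T>0$. By the Dyson series and Wick's theorem, $E(t)$ depends on the reservoirs only through the functions $u\mapsto\langle\varphi_c(u)\varphi_c(0)\rangle$ and their first derivatives on $[-t,t]$. This dependence is continuous in the supremum norm. We can approximate these functions uniformly by replacing each measure $J_c(\omega)d\omega$ with a finite sum of point masses in $(0,\infty)$.

It therefore suffices to consider finitely many oscillators, with Hamiltonian $H_{\mathsf C}$ and Gibbs state $\gamma$. Let $\gamma_t$ be their reduced state at time $t$, so that $E(t)=\mathrm{Tr}\,H_{\mathsf C}(\gamma_t-\gamma)$. Unitarity and subadditivity of the von Neumann entropy give $\mathrm{Ent}(\gamma)\le\mathrm{Ent}(\gamma_t)+\log d$. By the Gibbs variational principle,

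$$
E(t)\ge T\big(\mathrm{Ent}(\gamma_t)-\mathrm{Ent}(\gamma)\big)\ge-T\log d.\qquad∎
$$

**Proof of Theorem 1.3.** Let $\mathfrak m\subset M_d$ be the unital $*$-algebra generated by the $Q_r(t)$ at the continuity points of $Q$. We decompose it as

$$
\mathfrak m\simeq\bigoplus_iM_{d_i}\otimes1,
$$

with minimal central projections $P_i$. The $P_i$ commute with the dynamics. Hence $E=\sum_i\mathrm{Tr}(\rho P_i)E_i$, where $E_i$ is the energy (1.2) for the protocol induced on $\mathbb C^{d_i}$ and some initial state on that space.

By (1.1), conjugation by $F$ is an automorphism of $\mathfrak m$. Some power of it fixes all the $P_i$ and is inner on each block. So each induced protocol is again periodic.

Let $P$ be the sum of those $P_i$ for which some commutator $[Q_w(s),Q_c(t)]$, taken at continuity points, is nonzero on the block. Lemma 3.2 applies to the other blocks. For times $t\le t_0$, the energy is bounded below by (3.1). By Theorem 1.2, it remains to prove the following claim: *if $Q$ is periodic, $\mathfrak m=M_d$, and some such commutator is nonzero, then the time translates of $Q$ satisfy H2.*

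There are integers $m_k\to\infty$ with $F^{m_k}\to1$. Hence $Q_r(t\pm m_k\tau)\to Q_r(t)$. By shifting $t$ forward in this way, we find $s<t$ with $[Q_w(s),Q_c(t)]\ne0$. Now take any product $Q_{r_1}(v_1)\cdots Q_{r_l}(v_l)$ at continuity points. Shift $v_1$ far into the past, $v_2$ still further, and so on. This approximates the product by ordered products with all times before $s$. The span of the ordered products is closed, so it equals $M_d$. Thus $Q$ is connected.

Finally, consider a pointwise limit of translates $Q(\cdot+k_n\tau+a_n)$, with $k_n\in\mathbb Z$ and $a_n\in[0,\tau]$. Along a subsequence, $a_n\to a$ and $F^{k_n}$ converges to a unitary $R$. The limit therefore agrees with $R^*Q(\cdot+a)R$ outside a countable set, and so it is connected. ∎

## 4 More detail on the example

**Proof of Proposition 1.4.** In both cases we exhibit a class $\mathcal Q$ which contains the given protocols and satisfies H2.

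(a) Let $\mathcal Q$ consist of the protocols

$$
Q_c(t)=Q_w(t)=\epsilon(t)\big(\cos(\omega_0t+\theta)\,\sigma_x-\sin(\omega_0t+\theta)\,\sigma_y\big),
$$

where $\theta\in\mathbb R$, and where $\epsilon(t)=\pm1$ changes sign at most $m$ times in each unit interval. This class is translation invariant and has bounded size. Pointwise limits have the same form, with a sign function $\epsilon$ of locally bounded variation.

We have $[Q_w(s),Q_c(t)]=\pm2i\sin(\omega_0(t-s))\,\sigma_z$, which is nonzero for generic $s<t$. If $\sin(\omega_0(v_1-v_2))\ne0$, the four matrices $1$, $Q_c(v_1)$, $Q_c(v_2)$ and $Q_c(v_1)Q_c(v_2)$ span $M_2$. So every limit is connected.

(b) Let $\mathcal Q$ consist of the protocols $Q_r(t)=R(t)^*G_rR(t)$, where $R$ is any unitary matrix function with Lipschitz constant at most $m$. This class is translation invariant and has bounded size. By the Arzelà–Ascoli theorem it is closed under pointwise limits.

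The first condition for connectedness holds with $s=t$. For the second, let the times $v_i$ increase to $s$. The ordered products then converge to $R(s)^*G_{r_1}\cdots G_{r_l}R(s)$, and these matrices span $M_d$. ∎

## A Some Fourier analysis

We use the following classical fact (Paley–Wiener and F. and M. Riesz; see [Ko]). *If $f\in L^2(\mathbb R)$ vanishes on a half-line, and its Fourier transform vanishes on a set of positive measure, then $f=0$.*

**Lemma A.1.** *Let $G_n$ be uniformly bounded measurable functions from $\mathbb R$ to a separable Hilbert space, all vanishing on the same half-line. Let $\mathcal O\subset\mathbb R$ be open and nonempty. If $\int hG_n\to0$ for all $h\in\mathcal T(\mathcal O)$, then $\int hG_n\to0$ for all $h\in L^1(\mathbb R)$.*

**Proof.** Suppose not. Then there are $h_0\in L^1$, $\varepsilon>0$ and unit vectors $\xi_n$ such that $|\int h_0\langle\xi_n,G_n\rangle|\ge\varepsilon$ along a subsequence. Let $G\in L^\infty(\mathbb R)$ be a weak-$*$ limit point of $\langle\xi_n,G_n(\cdot)\rangle$ along this subsequence. Then $G\ne0$, $G$ vanishes on a half-line, and $\int hG=0$ for all $h\in\mathcal T(\mathcal O)$.

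Choose a nonempty open interval $I$ and $\delta>0$ with $I+(-\delta,\delta)\subset\mathcal O$, and let $0\ne m\in\mathcal T((-\delta,\delta))$. For $h\in\mathcal T(I)$ we have $hm\in\mathcal T(\mathcal O)$, and so $\int h\,mG=0$. Thus $mG\in L^2$ vanishes on a half-line, and its Fourier transform vanishes on an interval. Hence $mG=0$. Since $m$ is a nonzero entire function, $G=0$ almost everywhere. This is a contradiction. ∎
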